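\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,bm,cite}

\newcommand{\mC}{\mathcal{C}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\me}{\mathrm{e}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A Short Proof of the Training and Feedback Scaling Laws
for Beamforming over Block Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the scaling laws of Santipach and Honig for beamforming with an estimated channel and a random codebook. The block length grows in proportion to the number of transmit antennas $N_t$. With one receive antenna, training and feedback should each occupy a fraction $1/\log N_t$ of the block. With proportionally many receive antennas, the feedback fraction drops to order $1/\log^2 N_t$. The optimization reduces to the inequality $\log x\le x-1$ and the completion of a square, and the gain of the codebook is estimated without random matrix theory. The proof applies to the capacity itself and identifies the limiting constants, which were previously only bounded. The multi-input single-output theorem is proved as originally stated. The multi-input multi-output theorem is proved for a receiver that combines its antennas along the estimated channel. The original upper bound implicitly assumes such a receiver, and we show that the theorem fails for an unrestricted one.
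\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{ transmitter} with many antennas can steer its beam only after the receiver has measured the channel and reported back. On a block fading channel both steps consume part of every coherence block. The cost of training alone is studied in \cite{hassibi}. Feedback by Random Vector Quantization (RVQ), with a channel known exactly to the receiver, is studied in \cite{auyeung,sh09,dai}. Santipach and Honig \cite{sh} combined the two, and asked how a block of $L$ symbols should be divided among $T$ training symbols, $B$ feedback bits, and data.

Their main results \cite[Theorems 2 and 3]{sh} concern the limit in which $L$ and $N_t$ grow in proportion. For the Multi-Input Single-Output (MISO) channel, training and feedback each take a fraction $1/\log N_t$ of the block, and the capacity falls short of $\log N_t$ by $2\log\log N_t$ plus a constant. For the Multi-Input Multi-Output (MIMO) channel, the feedback fraction is of order $1/\log^2N_t$, and the shortfall is $\log\log N_t$ plus a constant.

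Here we prove these results by direct comparison. One trial allocation shows that the optimal rate is close to $\log N_t$. Spending a fraction $t$ of the block on training therefore costs $t\log N_t$, while it contributes $\log t$ through the received power. The difference $\log t-t\log N_t$ is largest at $t=1/\log N_t$. MISO feedback enters in exactly the same way. MIMO feedback contributes a square root in place of a logarithm, which accounts for the extra factor of $\log N_t$. The argument needs an upper bound on the codebook gain for every $B$, but a lower bound only for a trial value.

The proof in \cite{sh}, which is the only earlier one we know, is considerably more involved. It bounds the mean and variance of the quantization gain through gamma function inequalities, applies a reverse form of Jensen's inequality, and analyzes the Lagrange conditions for two capacity bounds. Its MIMO part also uses the large system theorem of \cite{sh09}, an expansion of the Lambert $W$ function, and an assumption that a remainder term is smooth and uniformly small. We use none of these. In addition, the two optimized bounds in \cite{sh} remain a constant apart, so they do not by themselves locate the maximizer of the capacity or show that its offset converges. Our bounds agree asymptotically, which settles both points.

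The MIMO statement needs one qualification. The upper bound \cite[eq.~(39)]{sh} counts the estimation error of one receive dimension only. It is correct for the output of a combiner matched to the channel estimate, and we prove the theorem for that output. If the decoder may use the whole received vector, the theorem is false (Proposition~\ref{prop:vector}).

The individual tools are known. The upper bound on the codebook gain is the usual maximal inequality for gamma variables \cite[Ch.~2]{blm}, and the MISO lower bound starts from the distribution used in \cite{mukkavilli,auyeung}. The closest work to our MIMO lower bound is that of Dai, Liu, and Rider \cite{dai}. They use an exponential change of measure, conditioned on the channel eigenvalues, for $B$ proportional to $N_t$. We need $B=o(N_t)$, and in that range we can average over the channel first and avoid its eigenvalues. The resulting second moment is the complex version of one computed for the spiked Wishart model in \cite{perry}. Bounding an output entropy by conditioning on the fading is a standard step for noncoherent channels (e.g., see \cite{lapidoth,koch}). All the estimates we need are derived below.

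Section~\ref{sec:model} sets up the model. Section~\ref{sec:miso} states the capacity bounds and the MISO theorem, Section~\ref{sec:mimo} treats the MIMO channel, and Section~\ref{sec:conc} concludes. The proofs are collected in the Appendix.

\section{System Model}
\label{sec:model}

We use the model of \cite{sh}. During the data segment the $N_r$ receive antennas observe
\begin{equation}
\bm r=\bm H\bm v\,b+\bm z,
\end{equation}
where $\bm H$ is an $N_r\times N_t$ matrix of independent $\CN(0,1)$ gains, $\bm v$ is a unit beamforming vector, $E|b|^2=1$, and $\bm z\sim\CN(0,\rho^{-1}\bm I)$. The signal-to-noise ratio $\rho>0$ is fixed. A bar denotes division by $N_t$, so that $\bar T=T/N_t$ and $\bar B=B/N_t$. Limits are taken as $N_t\to\infty$ with $\bar L>0$ fixed, and with either $N_r=1$ (MISO) or $\bar N_r>0$ fixed (MIMO). Logarithms are natural.

\subsection{Random Vector Quantization}

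The codebook $\mathcal V$ consists of $2^B$ independent vectors $\bm v_j$, uniform on the unit sphere of $\mathbb C^{N_t}$ and independent of the channel. From its estimate $\hat{\bm H}$ the receiver picks the codeword $\bm v$ that maximizes $\|\hat{\bm H}\bm v_j\|$, and feeds back the index. For any fixed unit vector $\bm x$,
\begin{equation}
\Pr\{|\bm x^\dagger\bm v_j|^2>\nu\}=(1-\nu)^{N_t-1},\qquad 0\le\nu\le1,
\label{eq:cap}
\end{equation}
because the squared moduli of the coordinates of $\bm v_j$ are uniform on the simplex.

\subsection{Channel Estimation}

Following \cite[eqs.~(9) and (12)]{sh}, $\bm H=\hat{\bm H}+\bm W$ with $\hat{\bm H}=\sqrt a\,\bm G$. The entries of $\bm G$ are $\CN(0,1)$, those of $\bm W$ are $\CN(0,\sigma_w^2)$, and all are independent.\footnote{For $T<N_t$ this is an idealization, since the rows of a pilot-based estimate then lie in a subspace of dimension $T$. The theorems of \cite{sh} are derived in this model, and we make no claim outside it.} With $\alpha=\rho/(1+\rho)$,
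\begin{equation}
a=1-\sigma_w^2=
\begin{cases}
\alpha\bar T, & \bar T<1,\\
\rho\bar T/(1+\rho\bar T), & \bar T\ge1.
\end{cases}
\end{equation}
The chosen codeword attains the \emph{codebook gain}
\begin{equation}
X=\max_j X_j,\qquad X_j=\|\bm G\bm v_j\|^2 .
\end{equation}
(When $T=0$ we break the tie in this way.) The law of $X$ does not depend on $T$. Each $X_j$ has the gamma distribution with shape $N_r$ and unit scale.

\subsection{Ergodic Capacity}

The receiver applies the matched combiner $\bm u=\bm G\bm v/\|\bm G\bm v\|$ and obtains
\begin{equation}
y=\bm u^\dagger\bm r=(g+w)\,b+z,\qquad g=\sqrt{aX}.
\label{eq:scalar}
\end{equation}
Given $\bm G$ and $\mathcal V$, the variables $w=\bm u^\dagger\bm W\bm v$ and $z=\bm u^\dagger\bm z$ are independent, with laws $\CN(0,\sigma_w^2)$ and $\CN(0,\rho^{-1})$. For the MISO channel $\bm u$ is a phase rotation, so nothing is lost.

Two notions of capacity appear in \cite{sh}, and we treat both. The formal definition \cite[eqs.~(14) and (16)]{sh} gives the true channel to the decoder, which yields the \emph{coherent} capacity
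\begin{equation}
C=E\log\left(1+\rho|g+w|^2\right).
\label{eq:coh}
\end{equation}
The lower bound \cite[eq.~(25)]{sh} refers to a decoder that knows only the estimate, which yields the \emph{noncoherent} capacity
\begin{equation}
C=E[F(g)],\qquad F(g)=\sup_{E|b|^2=1}I(b;y),
\label{eq:noncoh}
\end{equation}
where $g$ is held fixed in the mutual information. Below, $C$ denotes either one.

A feedback bit occupies $\mu>0$ symbols. An \emph{allocation} is a pair of nonnegative integers $(T,B)$ with $T+\mu B\le L$, and its effective capacity is
\begin{equation}
\mC=(1-t-f)\,C,\qquad t=T/L,\quad f=\mu B/L .
\end{equation}
Let $(T^o,B^o)$ be any allocation that maximizes $\mC$, and let $\mC^o$ be the maximum. We abbreviate
\begin{equation}
\ell=\log N_t,\qquad k=B\log2,\qquad s=\sqrt{2k/N_r}.
\end{equation}

\section{Multi-Input Single-Output Channel}
\label{sec:miso}

\subsection{Capacity Bounds}

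The three lemmas of this section are stated for both channels, since they will be used again in Section~\ref{sec:mimo}. The first expresses the capacity through the codebook gain.

\begin{lemma}
\label{lem:cap}
There are a constant $K$ and a continuous function $\Delta:[0,1]\to[0,\log(1+\rho)]$, depending only on $\rho$ and the notion of capacity, such that for every allocation
\begin{equation}
\log(\rho a)+E\log X\;\le\;C+\Delta(\sigma_w^2)\;\le\;\log\rho+2\log\left(\sqrt{aE[X]}+K\right).
\label{eq:sandwich}
\end{equation}
For the coherent capacity $\Delta=0$, and for the noncoherent capacity $\Delta$ is given by \eqref{eq:Delta}.
\end{lemma}

Appendix~\ref{app:cap} contains the proof. The same penalty $\Delta$ appears in both bounds, and this is what allows us to locate the maximizer. The next lemma, proved in Appendix~\ref{app:gain}, estimates the gain.

\begin{lemma}
\label{lem:gain}
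For all $N_r$ and $B$,
\begin{equation}
E[X]\le U\triangleq N_r+\sqrt{2N_rk}+k=N_r\left(1+s+s^2/2\right).
\label{eq:U}
\end{equation}
If $N_r=1$, $k\to\infty$, and $k/N_t\to0$, then
\begin{equation}
E\log X\ge\log k-o(1).
\label{eq:misolow}
\end{equation}
\end{lemma}

\subsection{Asymptotic Behavior}

For any reasonably good allocation, the cost of the overhead is linear in $t+f$.

\begin{lemma}
\label{lem:lin}
Suppose that $\mC\ge\ell-O(\log\ell)$ along a sequence of allocations. Then $t+f\to0$, $C/\ell\to1$, $aU\to\infty$, and
\begin{align}
\mC&=C-(t+f)\ell+o(1),\label{eq:lin}\\
C&\le\log(\rho aU)-\Delta(\sigma_w^2)+o(1/\ell).\label{eq:up}
\end{align}
\end{lemma}

The short proof is in Appendix~\ref{app:lin}. We can now state \cite[Theorem 2]{sh}, with the constant identified.

\begin{theorem}
\label{thm:miso}
For the MISO channel,
\begin{equation}
\bar T^o\log N_t\to\bar L,\qquad \bar B^o\log N_t\to\bar L/\mu,
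\end{equation}
and
\begin{equation}
\mC^o-\log(\rho N_t)+2\log\log N_t\to\zeta=\zeta^*-\Delta(1),
\end{equation}
where $\zeta^*=\log(\bar L^2\log2)-\log\left(\mu(1+\rho^{-1})\right)-2$. In particular, $\zeta^*-\log(1+\rho)\le\zeta\le\zeta^*$.
\end{theorem}

See Appendix~\ref{app:miso} for the proof. The received power is asymptotically proportional to the product $tf$. This symmetry explains why the two overheads are equal, and why each costs $\log\log N_t$. For the coherent capacity the limit is exactly $\zeta^*$.

\section{Multi-Input Multi-Output Channel}
\label{sec:mimo}

With many receive antennas a single codeword already has gain close to $N_r$. Feedback provides only a small relative improvement, and we must determine its leading term. By \eqref{eq:U}, $E[X]\le N_r\me^s$. The following lemma shows that this is sharp.

\begin{lemma}
\label{lem:mimo}
For the MIMO channel, if $k\to\infty$ and $k/N_t\to0$, then
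\begin{equation}
E\log X\ge\log N_r+(1-o(1))\,s .
\end{equation}
\end{lemma}

The proof, in Appendix~\ref{app:second}, is one application of the second moment method. It leads to \cite[Theorem 3]{sh} for the channel \eqref{eq:scalar}.

\begin{theorem}
\label{thm:mimo}
For the MIMO channel,
\begin{equation}
\bar T^o\log N_t\to\bar L,\qquad
\bar B^o\log^2N_t\to\frac{\bar L^2\log2}{2\mu^2\bar N_r},
\end{equation}
and
\begin{equation}
\mC^o-\log(\rho N_t)+\log\log N_t\to\xi=\xi^*-\Delta(1),
\label{eq:mimocap}
\end{equation}
where $\xi^*=\log(\bar L\bar N_r)-\log(1+\rho^{-1})-1$. In particular, $\xi^*-\log(1+\rho)\le\xi\le\xi^*$.
\end{theorem}

We prove this in Appendix~\ref{app:mimo}. The upper bound used in \cite[eq.~(39)]{sh} is $\log(1+\rho\sigma_w^2+\rho aE[X])$, which is Jensen's inequality applied to \eqref{eq:coh}. For the vector $\bm r$, the term $\sigma_w^2$ would have to be replaced by $N_r\sigma_w^2$. The difference changes the answer.

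\begin{proposition}
\label{prop:vector}
For the MIMO channel, let the decoder observe $\bm r$ in place of $y$. Then $\mC^o\ge\log(\rho N_r)-o(1)$ if it knows $\bm H$, and $\mC^o\ge\log N_t-\frac12\log\log N_t-O(1)$ if it knows only $\hat{\bm H}$. In both cases \eqref{eq:mimocap} fails.
\end{proposition}

Appendix~\ref{app:vector} verifies this; it is not needed for either theorem. Thus \cite[Theorem 3]{sh} has to be read as a statement about the combiner output, for which its bounds are valid.

\section{Conclusions}
\label{sec:conc}

The training and feedback laws of \cite{sh} follow from three facts. Overhead costs $\log N_t$ per unit fraction of the block, the capacity is asymptotically the logarithm of the received power plus a constant, and the codebook gain is about $N_r+\sqrt{2N_rk}+k$. These facts also determine the constant term in the optimized capacity. We have not determined the optimal overhead for a MIMO decoder that uses the full received vector and knows only the estimate. Proposition~\ref{prop:vector} shows that its loss in capacity is smaller.

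\appendix

Throughout the Appendix, $n=N_t$ and $m=N_r$.

\subsection{Proof of Lemma~\ref{lem:cap}}
\label{app:cap}

Fix $g$, and write $P=E|y|^2=g^2+\sigma_w^2+\rho^{-1}$ and $K=\sqrt{1+\rho^{-1}}+\sqrt{2(1+\rho)}$. It suffices to show that the capacity for this $g$, plus $\Delta(\sigma_w^2)$, lies between $\log(\rho g^2)$ and $\log\rho+2\log(g+K)$. Averaging over $g=\sqrt{aX}$ and applying Jensen's inequality then gives \eqref{eq:sandwich}.

The mean of $\log|g+w|$ over the circle $|w|=r$ is $\log\max(g,r)$. Since $w$ is circularly symmetric,
\begin{equation}
E\log|g+w|^2\ge\log g^2 .
\label{eq:circle}
\end{equation}

\emph{Coherent capacity.} By \eqref{eq:circle} and Jensen's inequality,
\[
\log(\rho g^2)\le E\log(1+\rho|g+w|^2)\le\log(\rho P),
\]
and $\sqrt P\le g+K$. This is the claim with $\Delta=0$.

\emph{Noncoherent capacity.} Let $h$ denote differential entropy, put $\phi(b)=\log(1+\rho\sigma_w^2|b|^2)$, and define
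\begin{equation}
\Delta(\sigma_w^2)=\inf\left\{\log(\pi\me)-h(b)+E\phi(b)\right\},
\label{eq:Delta}
\end{equation}
where the infimum is over $b$ with $E|b|^2=1$ and finite entropy. We have $\Delta\ge0$ because $h(b)\le\log(\pi\me)$, and a Gaussian $b$ shows that $\Delta\le\log(1+\rho)$. Changing $\sigma_w^2$ by $\epsilon$ changes $E\phi(b)$ by at most $\rho\epsilon$, so $\Delta$ is continuous.

Given $b$, the output is Gaussian with variance $\rho^{-1}+\sigma_w^2|b|^2$. Hence
\begin{equation}
I(b;y)=\log\rho+h(y)-\log(\pi\me)-E\phi(b).
\label{eq:I}
\end{equation}
By \eqref{eq:circle}, $h(y)\ge h(y\mid w,z)\ge h(b)+\log g^2$. Optimizing over $b$ gives $F(g)+\Delta\ge\log(\rho g^2)$.

For the upper bound, take any input $b$ and use the normalized output $b'=y/\sqrt P$ as a competitor in \eqref{eq:Delta}. Since $h(y)=\log P+h(b')$, \eqref{eq:I} gives
\[
I(b;y)+\Delta\le\log(\rho P)+E[\phi(b')-\phi(b)].
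\]
The triangle inequality gives $\phi(b')-\phi(b)\le2\log(1+\sqrt\rho\,|b'-b|)$. Moreover,
\[
\rho E|b'-b|^2=2\rho\left(1-g/\sqrt P\right)\le2\rho\left(1-g^2/P\right)\le2(1+\rho)/P .
\]
By Jensen's inequality,
\[
I(b;y)+\Delta\le\log\rho+2\log\left(\sqrt P+\sqrt{2(1+\rho)}\right)\le\log\rho+2\log(g+K).
\]

\subsection{Proof of Lemma~\ref{lem:gain}}
\label{app:gain}

If $B=0$ then $E[X]=m$. Otherwise let $\theta=s/(1+s)$. By Jensen's inequality,
\[
\me^{\theta E[X]}\le\sum_jE\,\me^{\theta X_j}=\me^k(1-\theta)^{-m}.
\]
Since $-\log(1-\theta)\le\theta+\frac{\theta^2}{2(1-\theta)}=\theta(1+s/2)$, we obtain $E[X]\le k(1+1/s)+m(1+s/2)=U$.

For lower bounds, let $x>0$ and $p=\Pr\{X<mx\}$. Using $X\ge X_1$ on this event, and then the Cauchy--Schwarz inequality,
\begin{equation}
E\log(X/m)\ge(1-p)\log x-\sqrt{p\,E\log^2(X_1/m)}.
\label{eq:tolog}
\end{equation}

Now let $m=1$, fix $0<\epsilon<1$, and take $x=(1-\epsilon)^2k$. By Chebyshev's inequality, $\|\bm G\|^2\ge(1-\epsilon)n$ except with probability at most $1/(\epsilon^2n)$. Given such a $\bm G$, \eqref{eq:cap} shows that the $\me^k$ variables $X_j$ independently exceed $x$, each with probability at least
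\[
\left(1-(1-\epsilon)k/n\right)^{n}=\me^{-(1-\epsilon+o(1))k}.
\]
Therefore $p\le1/(\epsilon^2n)+\exp\left(-\me^{(\epsilon-o(1))k}\right)=O(1/k)$. Since $E\log^2X_1$ is a finite constant, \eqref{eq:tolog} gives $E\log X\ge\log k+2\log(1-\epsilon)-o(1)$. Letting $\epsilon\to0$ proves \eqref{eq:misolow}.

\subsection{Proof of Lemma~\ref{lem:lin}}
\label{app:lin}

Lemmas~\ref{lem:cap} and~\ref{lem:gain} give
\begin{equation}
\mC\le C\le\log\rho+2\log\left(\sqrt{aU}+K\right)-\Delta(\sigma_w^2).
\label{eq:crude}
\end{equation}
Since $\mu B\le L$, we have $U=O(n)$, and the right side is at most $\ell+O(1)$. Thus $\mC$ and $C$ are both $\ell+O(\log\ell)$, and $t+f=1-\mC/C=O(\ell^{-1}\log\ell)$. It follows that $(t+f)(C-\ell)\to0$, which is \eqref{eq:lin}. Because $C/\ell\to1$, \eqref{eq:crude} forces $aU\ge\sqrt n$ for large $n$. Then $2\log(\sqrt{aU}+K)\le\log(aU)+2Kn^{-1/4}$, which gives \eqref{eq:up}.

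\subsection{Proof of Theorem~\ref{thm:miso}}
\label{app:miso}

Let $\psi(x)=x-1-\log x$. This function is nonnegative, and $\psi(x)\to0$ if and only if $x\to1$. For $0<T<n$ and $B>0$ we have $a=\alpha\bar Lt$ and $k=n\bar Lf(\log2)/\mu$, so that
\begin{equation}
\log(\rho ak)-(t+f)\ell=\log(\rho n)-2\log\ell+\zeta^*-\psi(t\ell)-\psi(f\ell).
\label{eq:id1}
\end{equation}

First try $T=\lfloor L/\ell\rfloor$ and $B=\lfloor L/(\mu\ell)\rfloor$, for which $t\ell\to1$ and $f\ell\to1$. By \eqref{eq:sandwich} and \eqref{eq:misolow}, $C\ge\log(\rho ak)-\Delta(1)-o(1)$. This bound is $\ell+O(\log\ell)$, so multiplying it by $1-t-f$ subtracts $(t+f)\ell+o(1)$. By \eqref{eq:id1},
\begin{equation}
\mC^o\ge\log(\rho n)-2\log\ell+\zeta-o(1).
\label{eq:low1}
\end{equation}

Lemma~\ref{lem:lin} therefore applies to the optimal allocations. For these, $t\to0$, so $T<n$ eventually and $\sigma_w^2\to1$. Also $aU\to\infty$, so $k\to\infty$ and $U/k\to1$. Combining \eqref{eq:lin}, \eqref{eq:up}, and \eqref{eq:id1},
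\[
\mC^o\le\log(\rho n)-2\log\ell+\zeta-\psi(t\ell)-\psi(f\ell)+o(1).
\]
Comparison with \eqref{eq:low1} gives the limit of the capacity, together with $t\ell\to1$ and $f\ell\to1$. Since $\bar T=\bar Lt$ and $\bar B=\bar Lf/\mu$, the theorem follows.

\subsection{Proof of Lemma~\ref{lem:mimo}}
\label{app:second}

Note that $ms^2=2k$ and $s\to0$. Fix $0<\epsilon<1/2$, and let $\beta=(1-\epsilon)s$ and $\theta=\beta/(1+\beta)$. We take $n$ large enough that $\beta<1$ and $m\beta^2<n-1$. Let $J$ be the interval with center $m(1+\beta)$ and radius $\epsilon ms$, and define
\[
\Lambda_j=(1-\theta)^m\me^{\theta X_j},\qquad
S=2^{-B}\sum_j\Lambda_j\bm 1\{X_j\in J\}.
\]

Weighting by $\Lambda_j$ changes the law of $X_j$ into a gamma law with mean $m(1+\beta)$ and variance $m(1+\beta)^2$. By Chebyshev's inequality,
\[
1\ge E[S]\ge1-\frac{(1+\beta)^2}{2\epsilon^2k}\to1 .
\]
When $X_j\in J$,
\[
\log\Lambda_j\le m\left(\beta-\log(1+\beta)\right)+\epsilon ms\beta\le m\beta^2/2+\epsilon ms\beta=(1-\epsilon^2)k .
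\]
The diagonal terms of $E[S^2]$ therefore total at most $\me^{-\epsilon^2k}$, and the remaining terms total at most $E[\Lambda_1\Lambda_2]$.

Let $\nu=|\bm v_1^\dagger\bm v_2|^2$. Each of the $m$ independent rows of $\bm G$ contributes to $X_1+X_2$ a Gaussian quadratic form with matrix $\bm v_1\bm v_1^\dagger+\bm v_2\bm v_2^\dagger$, whose nonzero eigenvalues are $1\pm\sqrt\nu$. Hence
\[
E[\Lambda_1\Lambda_2\mid\bm v_1,\bm v_2]
=\left(\frac{(1-\theta)^2}{(1-\theta)^2-\theta^2\nu}\right)^{m}
=(1-\beta^2\nu)^{-m}\le(1-\nu)^{-m\beta^2},
\]
by Bernoulli's inequality. Averaging with \eqref{eq:cap} and using $m\beta^2\le2k=o(n)$,
\[
E[\Lambda_1\Lambda_2]\le\frac{n-1}{n-1-m\beta^2}\to1 .
\]
Thus $\Pr\{S>0\}\ge(E[S])^2/E[S^2]\to1$.

If $S>0$, some $X_j$ lies in $J$, so $X\ge m(1+(1-2\epsilon)s)$. We may therefore apply \eqref{eq:tolog} with $x=1+(1-2\epsilon)s$ and $p\to0$. The inequality $\log^2x\le x+x^{-1}-2$ and the moment $E[1/X_1]=1/(m-1)$ give
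\begin{equation}
E\log^2(X_1/m)\le\frac1{m-1}=o(s^2).
\label{eq:logsq}
\end{equation}
Hence $E\log(X/m)\ge(1-2\epsilon-o(1))s$, and $\epsilon$ is arbitrary.

\subsection{Proof of Theorem~\ref{thm:mimo}}
\label{app:mimo}

Let $c=\bar L(\log2)/(\mu\bar N_r)$, so that $f=s^2/(2c)$. Take the trial value $B'=\lfloor mc^2/(2\ell^2\log2)\rfloor$, and mark the associated quantities with primes. Then $s'\ell\to c$ and $f'\ell\to0$. Write $A=\log(\rho am)-\Delta(\sigma_w^2)$, which does not depend on $B$. Lemmas~\ref{lem:cap} and~\ref{lem:mimo} show that the capacity of $(T,B')$ satisfies
\begin{equation}
C'\ge A+s'-o(1/\ell),
\label{eq:Cprime}
\end{equation}
with a remainder that does not depend on $T$.

\emph{Training and capacity.} For $0<T<n$, in analogy with \eqref{eq:id1},
\begin{equation}
\log(\rho am)-t\ell=\log(\rho n)-\log\ell+\xi^*-\psi(t\ell).
\label{eq:id2}
\end{equation}
As in the derivation of \eqref{eq:low1}, the allocation $(\lfloor L/\ell\rfloor,B')$ gives
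\[
\mC^o\ge\log(\rho n)-\log\ell+\xi-o(1).
\]
So Lemma~\ref{lem:lin} applies to the optimal allocations, to which all unprimed quantities now refer. We have $t\to0$ and $s\to0$. Since $U\le m\me^s$, \eqref{eq:up} gives
\begin{equation}
C\le A+s+o(1/\ell).
\label{eq:Copt}
\end{equation}
With \eqref{eq:lin} and \eqref{eq:id2} this yields
\[
\mC^o\le\log(\rho n)-\log\ell+\xi-\psi(t\ell)+o(1).
\]
The two bounds on $\mC^o$ prove \eqref{eq:mimocap} and $t\ell\to1$.

\emph{Feedback.} Compare $(T^o,B^o)$ with $(T^o,B')$, which is feasible for large $n$. The two allocations have the same $A$. Optimality gives $(1-t-f)C\ge(1-t-f')C'$. Rearranging, and using \eqref{eq:Cprime} and \eqref{eq:Copt},
\[
\frac{(f-f')\,C}{1-t-f'}\le C-C'\le s-s'+o(1/\ell).
\]
Multiply by $\ell$, and put $x=s\ell$ and $x'=s'\ell$. Since $C/\ell\to1$,
\[
(1+o(1))\,\frac{x^2-x'^2}{2c}\le x-x'+o(1).
\]
The left side is quadratic in $x$ and $x'\to c$, so $x$ is bounded. The inequality then reduces to $(x-c)^2/(2c)\le o(1)$. Hence $x\to c$, and
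\[
\bar B^o\ell^2=\frac{\bar N_r\,x^2}{2\log2}\to\frac{\bar L^2\log2}{2\mu^2\bar N_r}.
\]

\subsection{Proof of Proposition~\ref{prop:vector}}
\label{app:vector}

If the decoder knows $\bm H$, take $T=B=0$. Then $\|\bm H\bm v\|^2$ has the law of $X_1$. The bound $E\log^2(X_1/m)\le1/(m-1)$ from \eqref{eq:logsq} gives $\mC=E\log(1+\rho X_1)\ge\log(\rho m)-o(1)$.

If it knows only $\hat{\bm H}$, take $T=\lfloor L/\ell\rfloor$ and $B=0$. Let $q=|b|^2$ be uniform on $[\frac12,\frac32]$, with an independent uniform phase $\varphi=\arg b$. Conditioned only on $b$, the vector $\bm r$ is $\CN(0,(q+\rho^{-1})\bm I)$. So $\|\bm r\|^2/m-\rho^{-1}$ estimates $q$ with mean squared error $O(1/m)$. Next, $y=gb(1+\delta)$ with $\delta=(w+z/b)/g$, and
\[
E|\delta|^2\le\frac{1+2/\rho}{a(m-1)}.
\]
Since $|\arg(1+\delta)|\le\pi|\delta|$, the phase of $y$ estimates $\varphi$ modulo $2\pi$ with mean squared error $O(1/(am))$. Both estimates are functions of $(\bm r,\hat{\bm H},\bm v)$. Bounding the entropy of each error by that of a Gaussian gives
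\[
C\ge I(q,\varphi;\bm r,\hat{\bm H},\bm v)\ge\tfrac12\log m+\tfrac12\log(am)-O(1)=\ell-\tfrac12\log\ell-O(1).
\]
Multiplication by $1-t$ changes this bound by $O(1)$.

\end{document}
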